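\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Local Formulas for Piecewise Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer Singer's question on local formulas for unoriented piecewise flat manifolds of every dimension. Up to a constant factor, the Gauss--Bonnet curvature is the only Borel function of tangent cones whose sum over a closed manifold is independent of the metric. The proof determines all linear relations among the singularities of closed piecewise flat manifolds. They are given by a Dehn invariant.
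\end{abstract}

\maketitle

\tableofcontents

\parskip=4pt
\parindent=0cm

\section*{Introduction}

Let $M$ be a closed PL $n$-manifold glued together from Euclidean simplices. Each point $x\in M$ has a tangent cone $T_xM$, and at all but finitely many points this cone splits off a line. By a \emph{local formula} we mean a real function $\varphi$ on isometry classes of such cones that vanishes on those which split off a line. Its \emph{total} on $M$ is
$$
\sum_{x\in M}\varphi(T_xM).
$$
The standard example is the Gauss--Bonnet curvature $\omega$ of \cite{Ba} and \cite{CMS}, an alternating sum of exterior angles. Its total is the Euler characteristic. For $n=2$ it is the angle defect of Descartes, divided by $2\pi$.

Which local formulas have a total that does not depend on the metric? Singer asked this about Riemannian manifolds, and Gilkey \cite{Gi} showed that the only such integrands are the multiples of the Chern--Gauss--Bonnet integrand plus divergences. There are combinatorial counterparts, due to Levitt \cite{Le} and Forman \cite{Fo}, which identify the total rather than the formula. For piecewise flat metrics, Bloch \cite{Bl} pointed out that even the angle defect lacked an axiomatic characterization, and he supplied one in dimension two. To our knowledge the question has remained open in higher dimensions.

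We settle it here (Theorem \ref{unique}). \emph{Suppose that $\varphi$ is a Borel function of the angles, and that on one closed PL $n$-manifold its total is the same for all piecewise flat metrics. Then $\varphi$ is a constant multiple of $\omega$. If $n$ is odd, then $\varphi=0$.} Thus there is nothing in the piecewise flat setting that corresponds to Gilkey's divergence terms.

If $\varphi$ were assumed to come from a continuous valuation on convex cones, then the spherical Hadwiger theorem, recently proved by Knoerr \cite{Kn} and by Wang and Wu \cite{WW} (see also Lotz \cite{Lo}), would reduce the question to a computation. But $\varphi$ is defined only on cones that are manifolds, and no additivity is assumed. Nor does additivity follow formally: in dimension four there are non-additive, non-Borel local formulas with total zero on every closed manifold (Example \ref{exotic}). The main work is therefore an algebraic classification that uses no regularity at all.

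Let $\cC$ be the graded rational vector space spanned by cones that are manifolds, modulo those that split off a line. It is a ring under the product of cones. A closed piecewise flat manifold has a \emph{vertex list} $[M]=\sum_x[T_xM]\in\cC$. Let $H$ be Sah's algebra of spherical scissors congruence classes modulo suspensions. There is a ring map
$$
\delta:\cC\to\cC\otimes H,\qquad \delta[C]=\sum_\sigma\ [\nu(\sigma,C)]\otimes\langle\sigma\rangle ,
$$
where $\sigma$ runs through the cells of $C$ and $\nu(\sigma,C)$ is the normal cone. We call $\bar\delta\xi=\delta\xi-\xi\otimes1$ the \emph{Dehn invariant} of $\xi$. We prove that the quotient of $\cC$ by the ideal generated by vertex lists of positive dimension is $H$ (Theorem \ref{quotient}), and that \emph{an element of $\cC$ is a rational combination of vertex lists of closed manifolds if and only if its Dehn invariant is zero} (Theorem \ref{span}).

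This also solves a stable version of the problem of prescribing singularities. On a surface the Gauss--Bonnet formula is the only restriction on the cone angles \cite{Tr}. We show that in any dimension one collection of cones can be traded for another, up to a common multiplicity and with the remaining singularities unchanged, exactly when the two have the same total curvature and the same Dehn invariant (Corollary \ref{trade}). A combinatorial problem of this kind, for oriented links of vertices, was solved by Gaifullin \cite{Ga}.

Orientations play no role in this paper. Formulas that change sign with the orientation, such as Cheeger's formula for the signature \cite{Ch}, are outside its scope.

The material is arranged in five sections.

\S\ref{cones} defines $\cC$ and shows that the vertex lists of spheres span a subring.

In \S\ref{dehn} we recall the one fact about $H$ that we need, construct $\delta$, and check that vertex lists have Dehn invariant zero.

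\S\ref{trunc} contains the main geometric construction. We truncate a cone by a hypersurface that meets every cell at right angles, and we double the result. The relations obtained in this way identify the quotient of $\cC$ with $H$.

\S\ref{prescribed} deduces the results on prescribed singularities.

The Borel hypothesis enters only in \S\ref{local}. There we prove the uniqueness of $\omega$, and we deduce that the Schl\"afli identity characterizes the Lipschitz--Killing curvatures.

\section{Cones and vertex lists}\label{cones}

Manifolds, balls, spheres, and isometries are PL throughout. For the elementary PL topology that we use, see \cite{RS}. A \emph{piecewise flat manifold} is a compact manifold with a metric obtained by gluing Euclidean simplices along isometries of faces. The double of a manifold $Y$ along its boundary is written $\cD Y$. Tensor products are over $\Q$.

\subsection{Conical complexes}

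A \emph{convex cone} $T$ is a closed convex polyhedral cone in a Euclidean vector space. Write $V_T$ for its linear span. It is \emph{pointed} if it contains no line.

A \emph{conical complex} is a space $X$ glued from finitely many pointed convex cones, the \emph{cells}, by isometries of faces. We require that each cell be embedded, that faces of cells be cells, that distinct cells have disjoint relative interiors, and that all cells share the apex $0$. Two cells may meet in a union of several faces. For $x\in X$, let $\sigma(x)$ be the cell whose relative interior contains $x$.

The \emph{normal cone} $\nu(\sigma,X)$ of a cell $\sigma$ is the conical complex glued from the orthogonal projections of the cells $\tau\supset\sigma$ to $V_\tau\cap V_\sigma^\perp$. Near a point $x$ with $\sigma(x)=\sigma$, the space $X$ is isometric to $V_\sigma\times\nu(\sigma,X)$ near $(x,0)$.

A \emph{manifold cone} is a conical complex that is a manifold without boundary, considered up to isometries that preserve the apex. The cell structure is not part of the data, and any two cell structures have a common refinement. Products and normal cones of manifold cones are manifold cones. A manifold cone is \emph{split} if it has the form $\R\times C$.

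If $K$ is a convex cone other than $V_K$, then $\cD K$ is a manifold cone. It is split if $K$ contains a line.

\subsection{The ring $\cC$}

Let $\cC_n$ be the rational vector space with a generator $[C]$ for each $n$-dimensional manifold cone, and with relations $[C]=0$ for $C$ split. The rule $[C][C']=[C\times C']$ makes $\cC=\bigoplus_n\cC_n$ a graded ring that is commutative without signs. We have $\cC_0=\Q$ and $\cC_1=0$. For any graded ring, a subscript $+$ will denote the part of positive degree.

\begin{defin}
The \emph{vertex list} of a piecewise flat $n$-manifold $M$ is
$$
[M]=\sum_{x\in M-\partial M}[T_xM]\in\cC_n .
$$
\end{defin}

Only the vertices of a triangulation can contribute to this sum. Clearly $[M\times M']=[M][M']$.

For a pointed convex cone $\sigma$, let $a(\sigma)$ be the solid angle of its dual cone in $V_\sigma$, normalized so that $V_\sigma$ has angle $1$. The \emph{Gauss--Bonnet curvature} of a manifold cone is
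$$
\omega(C)=\sum_\sigma\ (-1)^{\dim\sigma}a(\sigma),
$$
summed over the cells of any decomposition of $C$ into simplicial cones, including the apex. It is independent of the decomposition, and its total on a closed piecewise flat manifold is the Euler characteristic (\cite{Ba}, \cite{CMS}). The definition shows that $\omega(C\times C')=\omega(C)\omega(C')$ and $\omega(\R)=0$. Thus we have a ring map $\omega:\cC\to\R$ with
$$
\omega[M]=\chi(M)
$$
for closed $M$.

\subsection{Spheres}

Let $R_n\subset\cC_n$ be the span of the vertex lists $[S]$ of all piecewise flat $n$-spheres, and let $R_n^0\subset R_n$ be the span of the differences $[S]-[S']$. A $0$-sphere has vertex list $2$, so $R_0=\Q$. Put $R=\bigoplus_nR_n$.

\begin{lemma}\label{insert}
Let $M$ be a nonempty piecewise flat $n$-manifold, $n\ge1$, and let $S$ and $S'$ be piecewise flat $n$-spheres. There are piecewise flat manifolds $M_1$ and $M_2$, both PL homeomorphic to $M$ and isometric to $M$ near the boundary, such that
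$$
[M_1]-[M_2]=[S]-[S'].
$$
The same holds with any finite sum of such differences on the right.
\end{lemma}

\begin{proof}
Choose a Euclidean $n$-simplex $\Delta$ small enough to embed isometrically in the interior of an $n$-simplex of each of $M$, $S$, and $S'$. Remove its interior from each, and glue along $\partial\Delta$ to form $M_1=M\#S$ and $M_2=M\#S'$. Both are PL homeomorphic to $M$. The tangent cones at the points of $\partial\Delta$ depend only on $\Delta$. If $e$ is their sum, then $[M_1]=[M]+[S]+e$ and $[M_2]=[M]+[S']+e$. For a finite sum, use disjoint simplices in $M$.
\end{proof}

The next proof adapts a familiar cut-and-paste argument \cite{KKNO}.

\begin{prop}\label{spheres}
$R$ is a subring of $\cC$, and $R_n^0=R_n\cap\ker\omega$ for every $n\ge 1$.
\end{prop}

\begin{proof}
Call a piecewise flat ball $D$ \emph{collared} if a neighborhood of its boundary is isometric to $\partial D\times[0,\epsilon)$. In that case $[\cD D]=2[D]$. Every piecewise flat sphere $S$ bounds a collared ball. To make one, cone off a triangulation of $S$, giving all of the new edges one length that exceeds the circumradius of every simplex, and attach $S\times[0,1]$.

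Fix $n\ge1$, and let $s\in\cC_n/R_n^0$ be the common class of all $n$-spheres. Let $1\le j\le n$, and let $D$ and $D'$ be collared balls of dimensions $j$ and $n-j+1$. The sphere
$$
\partial(D\times D')=(D\times\partial D')\cup(\partial D\times D')
$$
is isometric to $\partial D\times\partial D'\times(-\epsilon,\epsilon)$ near the seam, so the seam contributes nothing to its vertex list. Therefore
\begin{equation}\label{seam}
s=[D][\partial D']+[\partial D][D']\quad\text{in }\cC_n/R_n^0 .
\end{equation}

Given $j$-spheres $S$ and $S'$, Lemma \ref{insert} provides collared balls $D_1$ and $D_2$ with the same boundary and with $[D_1]-[D_2]=[S]-[S']$. Subtracting the two instances of (\ref{seam}) shows that $([S]-[S'])[\partial D']\in R_n^0$. Here $\partial D'$ can be any $(n-j)$-sphere. By symmetry, the product of the vertex lists of a $j$-sphere and an $(n-j)$-sphere has a class $a_j\in\cC_n/R_n^0$ that depends only on $j$.

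We have $a_0=a_n=2s$. Multiplying (\ref{seam}) by $2$ gives $2s=a_j+a_{j-1}$, so that
$$
a_j=(1+(-1)^j)s .
$$
This shows that $R$ is a subring. If $n$ is odd, the case $j=n$ gives $s=0$. Then $R_n=R_n^0$, and $\omega$ vanishes on this space. If $n$ is even, then $R_n/R_n^0$ is spanned by $s$, while $\omega(R_n^0)=0$ and $\omega(s)=2$.
\end{proof}

\section{The Dehn invariant}\label{dehn}

\subsection{Sah's algebra}

Let $\hat H_k$ be the rational vector space with a generator $\langle T\rangle$ for each isometry class of $k$-dimensional pointed convex cones, and with a relation
\begin{equation}\label{cut}
\langle T\rangle=\langle T^+\rangle+\langle T^-\rangle
\end{equation}
whenever a hyperplane through $0$ cuts $T$ into two $k$-dimensional cones $T^\pm$. The orthogonal product of cones makes $\hat H=\bigoplus_k\hat H_k$ a commutative graded ring. Let $H$ be its quotient by the ideal generated by the half-line. Thus $H_0=\Q$ and $H_1=0$. In general $H_k$ is the rationalized scissors congruence group of $S^{k-1}$ modulo suspensions.

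Any $k$-dimensional convex cone $K\subset\R^k$ has a class $\langle K\rangle\in H_k$, obtained by cutting it into pointed pieces. A linear relation among the characteristic functions of such cones that holds outside finitely many hyperplanes gives the same relation among their classes. To see this, cut along the coordinate hyperplanes and all of the hyperplanes involved. If $K$ contains a line then it is a union of products of half-lines with pointed cones, and so $\langle K\rangle=0$.

\begin{thm}[Sah]\label{sah}
$H$ is a polynomial algebra over $\Q$ on any family of homogeneous elements that projects to a basis of $H_+/H_+^2$.
\end{thm}

Indeed, Sah \cite[Chapter 6]{Sah} shows that $H$ is a connected graded commutative Hopf algebra; for other treatments see \cite[\S7.4]{Go} and \cite{KKMMW}. By Leray's theorem \cite[Theorem 7.5]{MM}, applied after doubling all degrees, such an algebra over $\Q$ is free on its indecomposables.

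\subsection{The map $\delta$}

For a manifold cone $C$ with a cell structure, put
$$
\delta[C]=\sum_\sigma\ [\nu(\sigma,C)]\otimes\langle\sigma\rangle\in\cC\otimes H .
$$
This has the form of Sah's coproduct and of Goodwillie's $\star$-product \cite[\S3]{Go}, and the verification below is the same as for those. The difference is that here the normal cones are remembered up to isometry, and not merely up to scissors congruence.

\begin{prop}
The formula defines a graded ring map $\delta:\cC\to\cC\otimes H$.
\end{prop}

\begin{proof}
Refine the cell structure. If the relative interior of a new cell $\tau$ lies in that of an old cell $\sigma$, then $\nu(\tau,C)\cong\R^{\dim\sigma-\dim\tau}\times\nu(\sigma,C)$. So $\tau$ contributes only if $\dim\tau=\dim\sigma$, and the classes $\langle\tau\rangle$ of these cells add up to $\langle\sigma\rangle$. Hence the sum is independent of the cell structure. The product cell structure shows that it is multiplicative. It vanishes for $C=\R$, because both $[\R]$ and the class of the half-line are zero. Therefore it vanishes for every split cone.
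\end{proof}

The component of $\delta\xi$ in $\cC\otimes H_0$ is $\xi\otimes1$. The remainder
$$
\bar\delta\xi=\delta\xi-\xi\otimes1
$$
is the \emph{Dehn invariant} of $\xi$. The component in $\cC_0\otimes H$ defines a graded ring map
$$
\pi:\cC\to H,\qquad \pi[C]=\sum_{\dim\sigma=\dim C}\langle\sigma\rangle .
$$
For a pointed convex cone $T$ of positive dimension we have
\begin{equation}\label{pidouble}
\pi[\cD T]=2\langle T\rangle .
\end{equation}

\begin{prop}\label{gram}
If $M$ is a closed piecewise flat manifold, then $\bar\delta[M]=0$. In particular $\pi[M]=0$ if $\dim M>0$.
\end{prop}

\begin{proof}
Triangulate $M$. For a vertex $v$, the cells of $T_vM$ are the tangent cones $T_vs$ of the simplices $s$ that contain $v$. The normal cone $\nu(s,M)$ of $T_vs$ does not depend on $v$. Thus
$$
\bar\delta[M]=\sum_{\dim s>0}\ [\nu(s,M)]\otimes\sum_{v\in s}\langle T_vs\rangle .
$$
The inner sum vanishes by Gram's relation, which we recall. For a face $F$ of $s$, let $T_Fs$ be the tangent cone of $s$ at an interior point of $F$. For a generic vector $y$ parallel to $s$, let $P$ be the set of facets whose inner normals have positive inner product with $y$. This is a nonempty proper subset of the set of facets, and $y\in T_Fs$ if and only if all of the facets containing $F$ belong to $P$. The faces with $y\in T_Fs$ therefore correspond to the subsets of $P$, and the sum of $(-1)^{\dim F}$ over them is zero. Hence $\sum_F(-1)^{\dim F}\langle T_Fs\rangle=0$. When $\dim F>0$ the cone $T_Fs$ contains a line, so only the vertices remain.
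\end{proof}

\section{Truncation}\label{trunc}

To get relations in $\cC$ we cut off a neighborhood of the apex of a cone and double it. An arbitrary cut would create singularities as complicated as the original one. We arrange for the cut to be orthogonal to every cell, so that each new singularity is the product of a normal cone and the double of a convex cone.

\subsection{Truncating sets}

Let $X$ be a conical complex of positive dimension. If $x$ and $v$ lie in a cell, write $x\cdot v$ for their inner product in that cell.

\begin{defin}
A point $v\in X$ is \emph{admissible} if, for every cell $\sigma$ containing $v$, the set
$$
U_{v,\sigma}=\{x\in\sigma\ |\ x\cdot v>|x|\}
$$
is disjoint from every face of $\sigma$ that does not contain $v$. A \emph{truncating set} is a finite set $A$ of admissible points such that, for every cell $\sigma$, the sets $U_{v,\sigma}$ with $v\in A\cap\sigma$ cover $\sigma-0$.
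\end{defin}

\begin{lemma}\label{exist}
Every $X$ has a truncating set.
\end{lemma}

\begin{proof}
For admissible $v$, put $U_v=\bigcup_{\sigma\ni v}U_{v,\sigma}$. If $x\in U_v$ then $v\in\sigma(x)$, by admissibility. It follows that $U_v\cap\sigma$ equals $U_{v,\sigma}$ when $v\in\sigma$, and is empty otherwise. In particular $U_v$ is open.

Let $u\in X$ have length $1$. If $\sigma\ni u$ and $\rho$ is a face of $\sigma$ not containing $u$, then $x\cdot u$ is bounded away from $1$ on the unit vectors of $\rho$. So $v=(1+\epsilon)u$ is admissible for small $\epsilon>0$, and $u\in U_v$. By compactness, finitely many of the sets $U_v$ cover the points of length $1$. Being invariant under dilatation, they cover $X-0$.
\end{proof}

Fix a truncating set $A$, and define
$$
B=\{x\in X\ |\ x\cdot v\le1\text{ for all }v\in A\cap\sigma(x)\}.
$$
Let $F\subset B$ be the set where at least one of these inequalities is an equality. (Radial projection takes the flat pieces of $F$ to the cells of a power diagram in the link of the apex.) For $x\in F$, put
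$$
A_x=\{v\in A\cap\sigma(x)\ |\ x\cdot v=1\},
$$$$
K_x=\{y\in V_{\sigma(x)}\ |\ y\cdot v\le0\text{ for all }v\in A_x\}.
$$
The convex cone $K_x$ has $-x$ in its interior and does not contain $x$. It is pointed only if $A_x$ spans $V_{\sigma(x)}$, and this happens for only finitely many $x$.

\begin{lemma}\label{corner}
For every cell $\sigma$, the set $B\cap\sigma$ is the compact convex polytope
$$
\{x\in\sigma\ |\ x\cdot v\le1\text{ for all }v\in A\cap\sigma\}.
$$
For $x\in F$, the tangent cones of $B$ and $F$ at $x$ are
$$
T_xB=K_x\times\nu(\sigma(x),X),\qquad T_xF=\partial K_x\times\nu(\sigma(x),X).
$$
\end{lemma}

\begin{proof}
Let $x\in\sigma-0$. The maximum of $x\cdot v$ over $v\in A\cap\sigma$ exceeds $|x|$. Any $v$ that attains it therefore has $x\in U_{v,\sigma}$, and so lies in $\sigma(x)$. This proves the first statement, including boundedness.

It also shows that, for $x\in F$ and any cell $\tau\supset\sigma(x)$, the inequalities defining $B\cap\tau$ that are tight at $x$ are exactly those indexed by $A_x$. These involve only the component in $V_{\sigma(x)}$. Hence $T_x(B\cap\tau)=K_x\times\nu(\sigma(x),\tau)$, and likewise for $F$. Take the union over $\tau$.
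\end{proof}

The polyhedron $B$ is a neighborhood of the apex and is the cone on $F$, so $F$ is a link of the apex. If $X$ is a manifold cone, then $B$ is a ball with boundary $F$. If $X$ is a pointed convex cone with its faces as cells, then $B$ is a ball and $F$ is a ball of codimension one contained in $\partial B$.

\subsection{Three relations}

Let $I=R_+\cC$ be the ideal generated by the vertex lists of spheres of positive dimension, and let
$$
J=I+\cC_+^2 .
$$
In this subsection $\equiv$ denotes congruence modulo $J$.

\begin{lemma}\label{cells}
If $C$ is a manifold cone of dimension $n\ge1$ with any cell structure, then
$$
2[C]\equiv\sum_{\dim\sigma=n}[\cD\sigma].
$$
\end{lemma}

\begin{proof}
Choose a truncating set $A$ and consider the sphere $\cD B$. A point of $B-F$ other than the apex has a split tangent cone. So Lemma \ref{corner} gives
$$
[\cD B]=2[C]+\sum_{x\in F}\ [\cD K_x][\nu(\sigma(x),C)] ,
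$$
where only the finitely many $x$ with $K_x$ pointed can contribute. The left side lies in $I$, and the terms with $\dim\sigma(x)<n$ lie in $\cC_+^2$. Therefore
\begin{equation}\label{top}
2[C]\equiv-\sum_{\dim\sigma=n}t(\sigma),\qquad\text{where }\ t(\sigma)=\sum_{x\in F,\ \sigma(x)=\sigma}[\cD K_x].
\end{equation}
The element $t(\sigma)$ depends only on the convex cone $\sigma$ and its subset $A\cap\sigma$.

Now give $\cD\sigma$ the cell structure with two $n$-cells. The conditions on a truncating set are imposed one cell at a time, so the union of the two copies of $A\cap\sigma$ is a truncating set for $\cD\sigma$. For this choice (\ref{top}) reads $2[\cD\sigma]\equiv-2t(\sigma)$. Substitute into (\ref{top}).
\end{proof}

\begin{lemma}\label{additive}
In the situation of (\ref{cut}) we have $[\cD T]\equiv[\cD T^+]+[\cD T^-]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{cells} to the cell structure of $\cD T$ whose top cells are two copies of $T^+$ and two copies of $T^-$.
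\end{proof}

\begin{lemma}\label{products}
If $T$ and $T'$ are pointed convex cones of positive dimension, then $[\cD(T\times T')]\equiv0$.
\end{lemma}

\begin{proof}
Truncate $T$, and let $E=B\cup_FB$. This is a ball, being a union of two balls along a ball of codimension one in their boundaries. At each of its two apexes the tangent cone is $T$. At any other point $x$ the tangent cone is $Y\times\nu(\sigma(x),T)$, where $Y$ is a manifold cone of positive dimension. Namely $Y=V_{\sigma(x)}$ if $x\notin F$, and $Y=\cD K_x$ if $x\in F$, by Lemma \ref{corner}. Make $E'$ from $T'$ in the same way.

Consider the sphere $\cD(E\times E')$. The four pairs of apexes lie in the boundary of $E\times E'$, and each contributes $[\cD(T\times T')]$ to the vertex list. At any other point the tangent cone of $E\times E'$ has the form $Y\times W$, where both factors have positive dimension, $Y$ is a manifold cone, and $W$ is a manifold that may have boundary. The corresponding tangent cone of the double is $Y\times W$ or $Y\times\cD W$, and its class lies in $\cC_+^2$. Hence
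$$
0\equiv[\cD(E\times E')]\equiv4[\cD(T\times T')].\qedhere
$$
\end{proof}

\subsection{The quotient by spheres}

\begin{thm}\label{quotient}
The map $\pi$ induces an isomorphism of graded rings $\cC/I\to H$.
\end{thm}

\begin{proof}
By Proposition \ref{gram}, $\pi(I)=0$. We first show that the induced map of indecomposables
$$
\bar\pi:\cC_+/J\to H_+/H_+^2
$$
is bijective. In degree one both sides are zero. In degree $n\ge2$ the target is the quotient of $\hat H_n$ by the span of the products of cones of positive dimension. By Lemmas \ref{additive} and \ref{products}, the rule $\langle T\rangle\mapsto\frac12[\cD T]$ defines a linear map in the opposite direction. It is surjective by Lemma \ref{cells}, and it is a right inverse of $\bar\pi$ by (\ref{pidouble}). So $\bar\pi$ is bijective.

Choose homogeneous elements of $\cC/I$ that project to a basis of $\cC_+/J$. They generate the ring $\cC/I$. By Theorem \ref{sah} their images are algebraically independent generators of $H$. It follows that $\cC/I\to H$ is an isomorphism.
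\end{proof}

\section{Prescribed singularities}\label{prescribed}

\begin{thm}\label{span}
For $\xi\in\cC_n$ the following are equivalent:
\begin{itemize}
\item $\bar\delta\xi=0$.
\item $\xi$ is a rational combination of vertex lists of closed piecewise flat manifolds.
\item $\xi\in R_n$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{gram} we need only show that the first condition implies the third. Choose a homogeneous basis $\{h_i\}$ of $H$ with $h_0=1$, and homogeneous elements $y_i\in\cC$ with $\pi(y_i)=h_i$. Thus $y_0=1$. By Theorem \ref{quotient} the $y_i$ span $\cC$ modulo $R_+\cC$. Since $R$ is a subring, induction on the degree shows that they generate $\cC$ as an $R$-module. Write
$$
\xi=\sum_ir_iy_i,\qquad r_i\in R .
$$
We have $\delta r_i=r_i\otimes1$, and $\delta y_i$ is the sum of $1\otimes h_i$ and terms whose second factors have degree less than that of $h_i$. Suppose that $r_i\neq0$ for some $i\neq0$, and let $d>0$ be the largest degree of an $h_i$ with $r_i\ne0$. The component of $\delta\xi$ in $\cC\otimes H_d$ is then
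$$
\sum_{\deg h_i=d}r_i\otimes h_i\ne0,
$$
contrary to $\bar\delta\xi=0$. So $\xi=r_0\in R$.
\end{proof}

Together with Proposition \ref{spheres}, this gives
\begin{equation}\label{kernel}
R_n^0=\{\xi\in\cC_n\ |\ \bar\delta\xi=0\text{ and }\omega(\xi)=0\}
\end{equation}
for $n\ge1$. Here is the geometric meaning of that equation. By the \emph{singularities} of a piecewise flat manifold we mean its non-split tangent cones, counted with multiplicity.

\begin{cor}\label{trade}
Let $M$ be a nonempty closed PL $n$-manifold, $n\ge 1$. Let $C_1,\dots,C_p$ and $C_1',\dots,C_q'$ be non-split $n$-dimensional manifold cones, with no $C_i$ isometric to any $C_j'$. The following are equivalent:
\begin{itemize}
\item For some $m\ge1$ there are two piecewise flat metrics on $M$ such that the singularities of the second are obtained from those of the first by removing $m$ copies of each $C_i$ and adding $m$ copies of each $C_j'$.
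\item $\sum_i\omega(C_i)=\sum_j\omega(C_j')$ and $\sum_i\bar\delta[C_i]=\sum_j\bar\delta[C_j']$.
\end{itemize}
\end{cor}

\begin{proof}
Put $\xi=\sum_i[C_i]-\sum_j[C_j']$. The non-split cones form a basis of $\cC_n$, so the first condition says that $m\xi=[M_1]-[M_2]$ for two metrics on $M$. This implies the second, by the Gauss--Bonnet formula and Proposition \ref{gram}. Conversely, the second condition and (\ref{kernel}) show that some $m\xi$ is a finite sum of differences of vertex lists of spheres. Apply Lemma \ref{insert}.
\end{proof}

\begin{example}
Replacing one generator of a simplicial cone by its negative changes the sign of its class in $H$, since the union of the two cones is convex and contains a line. Doing this to all of the generators shows that $H_k=0$ for odd $k$. Since also $\cC_1=0$, the Dehn invariant vanishes on $\cC_3$, and so $\cC_3=R_3=R_3^0$. Thus in dimension three there are no obstructions at all.
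\end{example}

\begin{example}\label{four}
Let $C_\theta$ be the two-dimensional manifold cone of total angle $\theta$. The angle identifies $H_2$ with $\R/\pi\Q$. If $C$ has dimension four, then
$$
\bar\delta[C]=\sum_e\ [C_{\theta_e}]\otimes\ell_e\ +\ 1\otimes\pi[C],
$$
where $e$ runs through the edges of the link of the apex, $\ell_e$ is the length of $e$, and $\theta_e$ is the total angle around $e$. So there is a separate obstruction in $\R/\pi\Q$ for each cone angle other than $2\pi$, as well as the scissors congruence class of the link.
\end{example}

\section{Local formulas}\label{local}

\subsection{Borel valuations}

We need a version of the spherical Hadwiger theorem that assumes only measurability. The continuous version is in \cite{Kn} and \cite{WW}. Our proof uses a signed decomposition into orthoschemes; to our knowledge the idea of approaching the spherical Hadwiger theorem in this way is due to Lotz \cite{Lo}.

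Write $\langle v_1,\dots,v_n\rangle\in H_n$ for the class of the cone generated by a basis $v_1,\dots,v_n$ of $\R^n$.

\begin{prop}\label{hadwiger}
Let $n\ge1$, and let $\lambda:H_n\to\R$ be $\Q$-linear. If $\lambda\langle v_1,\dots,v_n\rangle$ is a Borel function of the basis, then $\lambda=0$.
\end{prop}

\begin{proof}
Put
$$
c(v_1,\dots,v_n)=\operatorname{sgn}\det(v_1,\dots,v_n)\ \lambda\langle v_1,\dots,v_n\rangle ,
$$
and let $c=0$ on dependent tuples. The function $c$ is Borel and alternating. It is multiplied by $\det g$ when $g\in O(n)$ is applied to all of the arguments. It is unchanged when one argument is multiplied by a nonzero real number; for a negative number this is because cones containing a line have class zero.

Suppose that $v_1,\dots,v_n$ is a basis and that $w=\sum_{i\in P}a_iv_i$, with $P$ nonempty and all $a_i\ne0$. Then
\begin{equation}\label{stellar}
c(v_1,\dots,v_n)=\sum_{i\in P}c(v_1,\dots,v_{i-1},w,v_{i+1},\dots,v_n).
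\end{equation}
Indeed, after rescaling we may assume that all $a_i=1$, and then this is the stellar subdivision of the cone at $w$.

Fix a basis. For a permutation $s$, let $p_{s,k}$ be the orthogonal projection to the span of $v_{s(1)},\dots,v_{s(k)}$. For almost every unit vector $x$, each $p_{s,k}x$ has all of its $k$ coefficients nonzero. Use (\ref{stellar}) to replace one $v_i$ by $x$. In each resulting term, use it again to replace one of the remaining $v_i$ by the projection of $x$ to their span, and continue in this way. The result is
$$
c(v_1,\dots,v_n)=\sum_s\operatorname{sgn}(s)\ c(p_{s,1}x,\dots,p_{s,n}x).
$$

Let $p_k$ be the projection to the span of the first $k$ coordinate vectors, and define a Borel function on the unit sphere by
$$
f(y)=c(p_1y,\dots,p_ny).
$$
It does not depend on the basis. Choose $g_s\in O(n)$ with $g_sp_{s,k}=p_kg_s$ for all $k$. Then for almost every $x$,
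\begin{equation}\label{ortho}
c(v_1,\dots,v_n)=\sum_s\operatorname{sgn}(s)\det(g_s)\,f(g_sx).
\end{equation}

Choose $b$ such that the set where $|f|>b$ has normalized measure less than $1/n!$. For each basis there is an $x$ satisfying (\ref{ortho}) with $|f(g_sx)|\le b$ for all $s$. Hence $|c|\le n!\,b$ everywhere, and in particular $f$ is bounded. Reflection in a coordinate hyperplane commutes with every $p_k$ and so changes the sign of $f$. Thus $f$ has integral zero. Integrating (\ref{ortho}) over $x$ gives $c=0$. Since simplicial cones span $H_n$, we have $\lambda=0$.
\end{proof}

\subsection{Uniqueness of the Gauss--Bonnet curvature}

A local formula in dimension $n$ is the same thing as a $\Q$-linear map $\varphi:\cC_n\to\R$.

Given a combinatorial triangulation of $S^{n-1}$, one makes a manifold cone by assigning an angle in $(0,\pi)$ to each edge, in such a way that every simplex has a positive definite Gram matrix. These assignments form an open subset of a Euclidean space. Call $\varphi$ \emph{Borel} if it is a Borel function on this set for every triangulation. For example, $\omega$ is Borel because it is continuous in the angles.

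\begin{lemma}\label{vanish}
A Borel local formula in dimension $n\ge1$ that vanishes on $R_n$ is zero.
\end{lemma}

\begin{proof}
Use induction on $n$, beginning with $\cC_1=0$. Let $n\ge2$, and let $S$ be a piecewise flat sphere of dimension $j$, with $0<j<n$. Consider the local formula
$$
\psi(\xi)=\varphi([S]\xi)
$$
in dimension $n-j$. It is Borel, because the product of a fixed cone with a variable one is described by the join of two triangulations, with right angles on the new edges. It vanishes on $R_{n-j}$, because $R$ is a subring. By induction $\psi=0$.

Thus $\varphi$ vanishes on the degree $n$ part of $I$. By Theorem \ref{quotient}, $\varphi=\lambda\circ\pi$ for some $\Q$-linear $\lambda:H_n\to\R$, and by (\ref{pidouble})
$$
\lambda\langle T\rangle=\tfrac12\varphi(\cD T).
$$
If $T$ is generated by a basis $v_1,\dots,v_n$, triangulate $\cD T$ by leaving one copy of $T$ alone and making the stellar subdivision of the other at $v_1+\dots+v_n$. The combinatorial type is that of the boundary of an $n$-simplex, and the angles depend continuously on the basis. So Proposition \ref{hadwiger} applies, and $\lambda=0$.
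\end{proof}

\begin{thm}\label{unique}
Let $\varphi$ be a local formula in dimension $n\ge1$, and let $M$ be a nonempty closed PL $n$-manifold.
\begin{enumerate}
\item The total of $\varphi$ is the same for all piecewise flat metrics on $M$ if and only if
$$
\varphi=\alpha\circ\bar\delta+\beta\circ\omega
$$
for some $\Q$-linear maps $\alpha:\cC\otimes H\to\R$ and $\beta:\R\to\R$.
\item If this holds and $\varphi$ is Borel, then $\varphi=c\,\omega$ for a real constant $c$. If moreover $n$ is odd, then $\varphi=0$.
\end{enumerate}
\end{thm}

\begin{proof}
A formula of the stated kind has total $\beta(\chi(M))$, by Proposition \ref{gram}. Conversely, if the total is independent of the metric, then $\varphi$ vanishes on $R_n^0$ by Lemma \ref{insert}. By (\ref{kernel}) it factors through $(\bar\delta,\omega)$. This proves (1).

For (2), if $n$ is odd then $R_n=R_n^0$, and Lemma \ref{vanish} gives $\varphi=0$. If $n$ is even, let $2c$ be the common total of $\varphi$ on the $n$-spheres. Then $\varphi-c\,\omega$ is Borel and vanishes on $R_n$, so it is zero.
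\end{proof}

\begin{example}\label{exotic}
The Borel hypothesis cannot be omitted from (2). Let $h$ be any real function on $(0,\infty)$ with $h(2\pi)=0$, and let $f:\R\to\R$ be additive with $f(\pi)=0$. In the notation of Example \ref{four},
$$
\varphi(C)=\sum_eh(\theta_e)f(\ell_e)
$$
has total zero on every closed $4$-manifold. Its value on $C_\theta\times C_{\theta'}$ is $h(\theta)f(\theta')+h(\theta')f(\theta)$. Since $h$ is arbitrary, $\varphi$ need not be additive under cutting.
\end{example}

\begin{rem}
Charney and Davis \cite{CD} conjecture that $(-1)^m\omega(C)\ge0$ for every nonpositively curved manifold cone of dimension $2m$. This would determine the sign of the Euler characteristic of a nonpositively curved piecewise flat manifold. Theorem \ref{unique} does not bear on the truth of that conjecture, but it shows that $\omega$ is the only Borel local formula available for such an argument.
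\end{rem}

\subsection{The Schl\"afli identity}

A local formula $\varphi$ in dimension $n$ also defines a functional on closed piecewise flat manifolds of dimension $n+k$, namely
$$
\sum_{\dim s=k}\operatorname{vol}(s)\,\varphi(\nu(s,M)),
$$
where $s$ runs through the $k$-simplices of a triangulation. For $\varphi=\omega$ these are the Lipschitz--Killing curvatures of \cite{CMS}. The case $n=2$ is the Regge action.

Suppose that $\varphi$ is a $C^1$ function of the angles for each triangulation. Say that it \emph{satisfies the Schl\"afli identity} in dimension $n+k$ if
\begin{equation}\label{schlafli}
\sum_{\dim s=k}\operatorname{vol}_t(s)\,\frac{d}{dt}\varphi(\nu(s,M_t))=0
\end{equation}
for every smooth variation $M_t$ of the edge lengths of a closed triangulated $(n+k)$-manifold. Cheeger, M\"uller, and Schrader \cite{CMS} proved that $\omega$ satisfies it. The converse is also true.

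\begin{cor}
If $\varphi$ satisfies the Schl\"afli identity in dimension $n+k$ for one $k\ge0$, then $\varphi$ is a constant multiple of $\omega$.
\end{cor}

\begin{proof}
Any two piecewise flat $n$-spheres have isomorphic triangulations. Interpolating the squared edge lengths linearly interpolates the Gram matrices linearly, and so joins the two spheres by a smooth family $S_t$. Let $N$ be a flat $k$-torus, and triangulate $M_t=S_t\times N$ by ordering the vertices of the two factors.

A $k$-simplex contained in $v\times N$, for a vertex $v$ of $S_t$, has normal cone $T_vS_t$. Every other $k$-simplex has a split normal cone for all $t$. So (\ref{schlafli}) becomes
$$
\operatorname{vol}(N)\,\frac{d}{dt}\varphi[S_t]=0 .
$$
Thus $\varphi$ has the same total on all $n$-spheres, and Theorem \ref{unique} applies.
\end{proof}

\end{document}
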